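\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathsf d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\dist}{\mathrm{dist}}

\title{Superluminal motion and stable breaking of causality\\ in two-metric theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superluminal fields are compatible with Lorentzian symmetry, and classical or quantum instabilities are often expected to keep them causal. We prove that this protection fails in two-metric theories. For any two superluminal $P(X)$ scalars coupled by a potential, an open set of Cauchy data on a flat slice evolves into smooth, locally unique solutions with closed time-like curves. In suitable models a source changes the field in its own past, while the one-loop stress tensor stays finite, with any prescribed number of derivatives, throughout the time machine.
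\end{abstract}

\section{Is causality protected?}

Ivanov \cite{Iv} reconciles superluminal motion with Lorentzian symmetry by means of a ``luminiferous scalar'' $\tau$. Ordinary matter feels a ``light'' metric $h=g+d\tau\otimes d\tau$, and superluminal matter feels a ``true'' metric $g$ with wider cones. If $g$ is flat and its cones contain all signals, causality follows at once. If the light metric is the flat one, the wide cones are dynamical, and causality becomes a question about solutions (see \cite{Br,Ge,STV}).

Adams et al.\ \cite{Ad} argued that two superluminal lumps in fast relative motion then carry closed time-like curves. The usual reply is chronology protection \cite{Ha}. Eperon, Reall and Sbierski \cite{ERS} stress that a time machine should be stable under small changes of the initial data. Others argue that quantum fluctuations destroy it \cite{BMV,BRHT}, and Kaplan, Rajendran and Serra \cite{KRS} conclude that superluminal theories are therefore harmless. Their computation, like the theorem of \cite{KRW}, uses a closed or almost closed null geodesic of \emph{one} metric.

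We use two luminiferous scalars. Half of the loop is time-like for the first metric and half for the second, while each metric alone is globally hyperbolic. A disturbance can complete the loop only by passing between fields, and \emph{each passage makes it one derivative smoother}. This leads to three results.
\begin{itemize}
\item The time machine is nonlinearly stable, and the Cauchy problem is well posed through the whole region of closed curves (Theorem \ref{t1}).
\item If the two scalars communicate through a chain of $D\ge3$ couplings, the one-loop stress tensor is of class $C^{2D-6}$ for every Hadamard in-state (Theorem \ref{t2}).
\item In such a model a signal does arrive before it is sent (Theorem \ref{t3}).
\end{itemize}
To our knowledge, this is the first proof that a time machine in a Lorentz-invariant superluminal theory survives either classical perturbations or one-loop fluctuations.

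The geometry of the loop is that of \cite{Ad}. Well-posedness with closed time-like curves is known for linear waves on certain fixed backgrounds \cite{FM} and for weakly nonlinear models with discrete space \cite{FHW}. Our treatment of linear Green operators follows the method of \cite{LV,Fe1} for nonlocal perturbations. The chain is reminiscent of Visser's ring of wormholes \cite{Vi}, which reduces the coefficient of the divergence. Here the divergence is absent.

\section{Two ``elastic media'' in one space-time}

Let $\eta_{MN}=\mathrm{diag}(-1,1,1,1)$ be the light metric, and let $x=(t,\mathbf x)$. Consider real scalars $\Phi=(\phi_1,\dots,\phi_n)$ with the Poincar\'e-invariant action
\begin{equation}\label{action}
S=-\int d^4x\Big[\frac12\sum_I F_I(X_I)+V(\Phi)\Big],\qquad X_I=\p_M\phi_I\,\p^M\phi_I .
\end{equation}
The functions $F_I$ and $V$ are smooth, with $F_I'(0)=1$, $V(0)=0$ and $V'(0)=0$. The first two fields are luminiferous: $F_i''(0)>0$ for $i=1,2$. The others, if any, are ``regular'': $F_I(X)=X$.

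With external sources $J_I$, the field equations are
\begin{equation}\label{eom}
\cN_I\phi_I:=\p_M(F_I'\,\p^M\phi_I)=Z_I^{MN}\p_M\p_N\phi_I=\frac{\p V}{\p\phi_I}+J_I,
\end{equation}
where $Z_I^{MN}=F_I'\eta^{MN}+2F_I''\,\p^M\phi_I\,\p^N\phi_I$. The inverse of $Z_I$ is proportional to the metric
\[
g_I=\eta-\kappa_I\,d\phi_I\otimes d\phi_I,\qquad \kappa_I=\frac{2F_I''}{F_I'+2X_IF_I''}.
\]
For $F_i=2-2\sqrt{1-X}$ one finds $\kappa_i=1$, which is the relation between the light and true metrics in \cite{Iv}.

We shall only meet values of $X_i$ so small that $F_i'$, $F_i''$ and $F_i'+2X_iF_i''$ are positive. Then every $g_I$ is Lorentzian, is time-oriented by $\p_t$, and has a cone containing the light cone. Dually, \emph{every characteristic covector is $\eta$-causal}.

A solution \emph{contains a time machine} if there are points $p,q$, a future-directed $g_1$-time-like curve from $p$ to $q$, and a future-directed $g_2$-time-like curve from $q$ to $p$.

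Let $\Omega=\{|t|\le T\}$. We write $\|\cdot\|_k$ for the norm of the space-time Sobolev space $H^k(\Omega)$, and $H^\infty=\bigcap_kH^k$. The Cauchy data are $\dd=(\Phi,\p_t\Phi)|_{t=-T}$, and $|\dd|_k$ is their norm in $H^k(\R^3)\times H^{k-1}(\R^3)$.

\begin{theorem}\label{t1}
Let $\delta>0$. There are $T>0$ and a smooth solution $\Phi^0$ of \eqref{eom} with $V=0$ and $J=0$, compactly supported in $\Omega$, with the following property. Take any $\cM\ge\|\Phi^0\|_4+1$, and a ball $B\subset\R^n$ containing the values of all $\Phi$ with $\|\Phi\|_4\le\cM$. There are $\varepsilon,C>0$ such that the following hold whenever $\dd,J\in H^\infty$ and
\[
\mu:=|\dd-\dd^0|_5+\|V\|_{C^5(B)}+\|J\|_4\le\varepsilon .
\]
\begin{enumerate}
\item[(a)] Equation \eqref{eom} has exactly one solution $\Phi\in H^\infty(\Omega)$ with data $\dd$ and $\|\Phi\|_4\le\cM$. It satisfies $\|\Phi-\Phi^0\|_5\le C\mu$ and depends continuously on $(\dd,J)$ in $H^\infty$.
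\item[(b)] $\Phi$ contains a time machine.
\item[(c)] At every point there is an inertial frame in which $|\p\phi_1|,|\p\phi_2|\le\delta$, and whose time slices are space-like there for all $g_I$. For $|t|\ge T-2$ the original frame serves. Each $g_I$ is globally hyperbolic in the interior of $\Omega$.
\end{enumerate}
The regular components of $\Phi^0$ may be any free waves with $C_c^\infty$ data.
\end{theorem}

By (c), the system is an ordinary, weakly nonlinear hyperbolic system near every point. Causality fails only globally.

The smallness of $V$ is no restriction. The substitution $\Phi(x)=\ell\,\Psi(x/\ell)$ preserves gradients and replaces $V$ by $V(\ell\,\cdot)$, whose $C^5(B)$ norm is $O(\ell^2)$. So \emph{every theory \eqref{action} has stable time machines}, at a small enough length scale.

\section{The example}\label{example}

We first construct $\Phi^0$. Decrease $\delta$ so that the bound $|\p\phi_i|\le\delta$ in an inertial frame implies the positivity conditions above and $Z_i^{00}\le-1/2$ in that frame. Put $\mathbf x=(\mathbf y,z)$, $u=t-z$, $v=t+z$, and let $Y=v\p_v-u\p_u$ be the boost generator.

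\paragraph{One lump.}
Take the data $\psi=0$, $\p_t\psi=\epsilon f_0$ at $t=0$, where $f_0\in C_c^\infty(|\mathbf x|<1)$ and $f_0(0)=1$. By Klainerman's small-data theorem \cite{Kl}, \cite[Ch.~6]{Ho}, for small $\epsilon$ the equation $\cN_i\psi=0$ has a global smooth solution $\psi_i$. It is supported in $|\mathbf x|\le1+|t|$ and obeys
\[
|\p\psi_i|+|\p Y\psi_i|\le C\epsilon\,\rho^{-1}\big(1+\big||t|-|\mathbf x|\big|\big)^{-1/2},\qquad \rho=1+|t|+|\mathbf x|.
\]
(The nonlinearity is cubic, so the vector-field energies stay $O(\epsilon)$, and this bound is the Klainerman--Sobolev inequality.) Integrating radially inwards from the edge of the support gives
\begin{equation}\label{decay}
|\p\psi_i|\le C\epsilon\rho^{-1},\qquad |Y\psi_i|\le C\epsilon\rho^{-1/2}.
\end{equation}
On the support we also have
\begin{equation}\label{supp}
|\mathbf y|^2\le(1+|t|)^2-z^2\le(1+|u|)(1+|v|).
\end{equation}
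In this section the constants $C$ do not depend on $\epsilon$ or on the boost. We fix $\epsilon$ so that all the bounds $C\epsilon$ below are at most $\delta/2$.

At the origin $d\psi_i=\epsilon\,dt$, so $\p_u$ and $\p_v$ are time-like for the metric of $\psi_i$. By continuity there are $a,\beta>0$ such that, in coordinates $(u,v,\mathbf y)$, the segment from $(-a,\beta,0)$ to $(a,-\beta,0)$ is future time-like for $\psi_1$. We choose them so that the same holds for $\psi_2$ with $u$ and $v$ exchanged.

\paragraph{The loop.}
For large $\gamma$, introduce two inertial frames by $(u_1,v_1)=(\gamma u,v/\gamma)$ and $(u_2,v_2)=(u/\gamma,\gamma v)$. Put
\[
\phi_1^0=\psi_1(u_1,v_1,\mathbf y),\qquad \phi_2^0=\psi_2(u_2,v_2,\mathbf y-\mathbf b),\qquad |\mathbf b|=\beta\gamma/2 .
\]
Together with any free regular waves, these solve \eqref{eom} exactly for $V=J=0$. Consider the points
\begin{align*}
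p&=(-a/\gamma,\ \beta\gamma,\ 0), & p_1&=(a/\gamma,\ -\beta\gamma,\ 0),\\
q&=(\beta\gamma,\ -a/\gamma,\ \mathbf b), & q_1&=(-\beta\gamma,\ a/\gamma,\ \mathbf b).
\end{align*}
The segment $pp_1$ is future time-like for $g_1$, and $qq_1$ is future time-like for $g_2$. Along $p_1q$ and $q_1p$ we have $\Delta z=0$ and $\Delta t=\beta\gamma-a/\gamma>|\mathbf b|$. These two segments are $\eta$-time-like, hence time-like for both metrics. So $pp_1qq_1p$ is a time machine.

\paragraph{The gradients are small in a common frame.}
At any point, either $|\mathbf y-\mathbf b|\ge\beta\gamma/4$ or $|\mathbf y|\ge\beta\gamma/4$. The cases are symmetric, so assume the first. Off the support of $\phi_2^0$, frame 1 serves. On the support, \eqref{supp} gives $(1+|u_2|)(1+|v_2|)\ge\beta^2\gamma^2/16$.

If $|u_2|>1$, then $|u_1|>\gamma^2$, so $|\p\psi_1|\le C\epsilon\gamma^{-2}$. Passing to frame 2 multiplies components by at most $\gamma^2$. Both gradients are thus bounded by $C\epsilon$ in frame 2.

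If $|u_2|\le1$, then $|v_2|\ge\beta^2\gamma^2/64$ for large $\gamma$. From $v\p_v=Y+u\p_u$ and \eqref{decay} we get $|\p_{v_2}\psi_2|\le C\epsilon|v_2|^{-3/2}$. The only component of $d\phi_2^0$ that grows on passing to frame 1 is
\[
|\p_{v_1}\phi_2^0|=\gamma^2|\p_{v_2}\psi_2|\le C\epsilon\,\beta^{-3}\gamma^{-1}.
\]
For $\gamma\ge\beta^{-3}$, both gradients are thus bounded by $C\epsilon$ in frame 1. We now fix $\gamma$.

\paragraph{Each field has its own time.}
The times of the two frames are proportional to $t\mp\nu z$, where $\nu=(\gamma^2-1)/(\gamma^2+1)$. Let $|x|$ be the Euclidean norm on $\R^4$. Choose $\zeta\in C_c^\infty(\R^4)$ with
\[
0\le\zeta\le1,\qquad \zeta=1\ \text{ for } |x|\le R,\qquad |x|\,|d\zeta|\le(1-\nu)/4 .
\]
A slowly varying function of $\log|x|$ will do. Define
\[
t_1=t-\nu z\zeta,\qquad t_2=t+\nu z\zeta,\qquad t_I=t\quad(I\ge3).
\]
For $|x|\le R$, the covector $dt_i$ is time-like for $g_i$, because $t_i$ is proportional to the rest time of the lump. Everywhere, $dt_i$ lies in a compact set of $\eta$-time-like covectors that is independent of $R$. Since $\p\phi_i^0\to0$ at infinity, $dt_i$ is uniformly time-like for $g_i$ once $R$ is large.

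Finally, choose $T$ so that the loop and the support of $\zeta$ lie in $|t|<T-2$, and $|\p\phi_i^0|\le\delta/2$ for $|t|\ge T-2$. As $\p_tt_I>0$, the map $(t,\mathbf x)\mapsto(t_I,\mathbf x)$ is a diffeomorphism of $\Omega$. It is the identity outside a compact subset of the interior, so it preserves Sobolev norms up to constants.

In the new coordinates, for some $c>0$,
\begin{equation}\label{hyp}
Z_I^{00}\le-c,\qquad Z_I^{jk}\xi_j\xi_k\ge c|\boldsymbol\xi|^2 .
\end{equation}
The second inequality holds because $F_I''\ge0$. The coefficients are bounded, so the level sets of $t_I$ are Cauchy surfaces for $g_I$. Thus $\Phi^0$ has properties (b) and (c). These properties and \eqref{hyp} survive $C^1$-small perturbations.

\section{Self-consistency and stability}

The coupled system has no time function, so it cannot be evolved slice by slice. We evolve each field in its own time and then seek a fixed point. The following lemma is the standard theory of a single equation, stated in norms that do not refer to a foliation.

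\begin{lemma}\label{one}
Fix $I$ and drop the index. For small $r>0$, let $\mathcal B$ be the set of $\phi\in H^\infty(\Omega)$ with $\|\phi-\phi^0\|_{C^2}\le r$. Then for $\phi,\tilde\phi\in\mathcal B$ and every $k\ge0$,
\begin{align}
\|\phi-\tilde\phi\|_1&\le C\big(|\dd-\tilde\dd|_1+\|\cN\phi-\cN\tilde\phi\|_0\big),\label{lip}\\
\|\phi-\phi^0\|_{k+1}&\le C_k\big(|\dd-\dd^0|_{k+1}+\|\cN\phi\|_k\big).\label{tame}
\end{align}
There is also $\varepsilon_0>0$ with the following property. If $\dd,f\in H^\infty$ and $|\dd-\dd^0|_5+\|f\|_4\le\varepsilon_0$, then $\cN\phi=f$ has exactly one $H^\infty$ solution with data $\dd$, and it lies in $\mathcal B$.
\end{lemma}

\begin{proof}
Choose $r$ so that \eqref{hyp} holds throughout $\mathcal B$. We have
\begin{equation}\label{diff}
\cN\phi-\cN\tilde\phi=\p_M\big(\bar Z^{MN}\p_N(\phi-\tilde\phi)\big),
\end{equation}
where $\bar Z$ is the mean of $Z$ over the segment from $\tilde\phi$ to $\phi$. It is bounded in $C^1$ and obeys \eqref{hyp}. The energy inequality in the time $t_I$ gives \eqref{lip}.

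In the coordinates $(t_I,\mathbf x)$, the function $w=\phi-\phi^0$ satisfies
\begin{equation}\label{w}
\p_0^2w=\mathsf a^{jM}(x,\p w)\,\p_j\p_Mw+\mathsf b^M(x,\p w)\,\p_Mw+\mathsf c(x,\p w)f .
\end{equation}
Here $f=\cN\phi$, the index $j$ is spatial, and the coefficients are smooth with bounded derivatives. On $\mathcal B$, both $\|w\|_{C^2}$ and $\sup|f|$ are bounded.

Let $e_k=\|w\|_{L^2(\R^3)}+\|\p w\|_{H^k(\R^3)}$ on a slice. Commute \eqref{w} with up to $k$ spatial derivatives. Moser's product, composition and commutator inequalities \cite[\S6.4]{Ho} bound the error terms by $C_k(e_k+\|f\|_{H^k(\R^3)})$. The energy inequality and Gronwall's lemma then give
\begin{equation}\label{ek}
\sup e_k\le C_k\big(|\dd-\dd^0|_{k+1}+\|f\|_k\big).
\end{equation}
This controls the derivatives in \eqref{tame} that contain at most one $\p_0$.

For the others, apply a space-time derivative $\p^\alpha$ of order $k-1$ to \eqref{w}. The term $\mathsf a^{jM}\p^\alpha\p_j\p_Mw$ has fewer time derivatives than the left side. By Moser's inequalities on $\Omega$, all remaining terms have $L^2$ norm at most $C_k(\|w\|_k+\|f\|_{k-1})$. Induction on $k$, and for fixed $k$ on the number of time derivatives, proves \eqref{tame}.

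For the last assertion, a smooth solution exists locally in $t_I$ and continues as long as $\|w\|_{C^2}\le r$ \cite[\S6.4]{Ho}. While this bound holds, \eqref{ek} gives $e_4\le C\varepsilon_0$. Sobolev's inequality bounds $w$, $\p w$ and $\p_j\p w$ by $C\varepsilon_0$, and \eqref{w} then bounds $\p_0^2w$ in the same way. For small $\varepsilon_0$ this improves $r$ to $r/2$, so the solution extends to $\Omega$. The same continuity argument puts any $H^\infty$ solution in $\mathcal B$, and \eqref{lip} gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mathcal X=\{\Phi\in H^\infty(\Omega):\|\Phi\|_4\le\cM\}$. Since $V'(0)=0$, Moser's inequality gives
\begin{equation}\label{moser}
\|V'(\Phi)\|_k\le C_k\|V\|_{C^{k+1}(B)}\|\Phi\|_k,\qquad\Phi\in\mathcal X .
\end{equation}
Hence $f=V'(\Phi)+J$ obeys $\|f\|_4\le C\mu$. For small $\varepsilon$ we can define $\mathcal T\Phi$ by solving each equation $\cN_I(\mathcal T\Phi)_I=f_I$ with data $\dd_I$, using Lemma \ref{one}. By \eqref{tame} and \eqref{lip},
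\[
\|\mathcal T\Phi-\Phi^0\|_5\le C\mu,\qquad \|\mathcal T\Phi-\mathcal T\tilde\Phi\|_1\le C\varepsilon\|\Phi-\tilde\Phi\|_0 .
\]
So $\mathcal T$ maps $\mathcal X$ into itself and contracts in $H^1$. The solutions of \eqref{eom} in $\mathcal X$ with data $\dd$ are exactly its fixed points, which proves uniqueness.

For existence, let $\Phi^{(m)}=\mathcal T^m\Phi^0$. This sequence converges in $H^1$. By \eqref{tame} and \eqref{moser},
\begin{equation}\label{gain}
\|\Phi^{(m+1)}\|_{k+1}\le C(k,V,\dd,J)\big(1+\|\Phi^{(m)}\|_k\big).
\end{equation}
The left side has \emph{one more derivative} than the right side. Induction on $k$, starting from $k=4$, therefore bounds the sequence in every $H^k$, however large the constants in \eqref{gain} are. By interpolation it converges in $H^\infty$, and the limit solves \eqref{eom}.

Estimate \eqref{lip} shows that the solution is Lipschitz in $H^1$ as a function of $(\dd,J)\in(H^1\times L^2)\times L^2$. The bounds \eqref{gain} are uniform on bounded sets of $(\dd,J)$ in $H^\infty$, so interpolation gives continuity in $H^\infty$. Finally, $H^5(\Omega)\subset C^2(\Omega)$, so (b) and (c) follow from Section \ref{example}.
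\end{proof}

\section{Vacuum fluctuations}

Let $\Phi$ be a solution from Theorem \ref{t1} with $J=0$. Its fluctuations obey $\cL w=0$, where
\[
\cL=L-Q,\qquad (Lw)_I=\p_M(Z_I^{MN}\p_Nw_I),\qquad Q=V''(\Phi).
\]
To prepare a state, we switch the background off in the layers where $t$ is a common time. Take $0\le\theta(t)\le1$, equal to $1$ for $|t|\le T-2$ and to $0$ for $|t|\ge T-1$. Replace $Z_I$ by $\theta Z_I+(1-\theta)\eta^{-1}$ and $Q$ by $\theta Q$. Then $\cL$ is defined on $\R^4$ and equals $\Box$ at early and late times. All the cones still contain the light cone.

Let $\hat w$ be the quantum field that equals a free field $\hat w_{\rm in}$ at early times. Let $W$ be its two-point function in any Hadamard state of $\hat w_{\rm in}$.

Put $\Gamma=\{\xi:\xi_t\ge|\boldsymbol\xi|\}$. Following \cite{Ra,Fe2}, we call a two-point function of a hyperbolic system \emph{Hadamard} if it has the canonical commutator and its wave front set lies in $(-\Gamma)\times\Gamma$. By Theorem \ref{t1}(c), a small neighbourhood $U$ of any point carries an ordinary hyperbolic system. Let $W_U$ be any Hadamard two-point function of $U$, regarded as a space-time by itself.

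A local point-splitting prescription gives a smooth result on $W_U$. Its result on $W$ differs from this by coincidence limits of derivatives of $W-W_U$. So finiteness is decided by the regularity of $W-W_U$.

Form a graph on the fields by joining $I\ne K$ when $\p^2V/\p\phi_I\p\phi_K\not\equiv0$. Let $\dist$ be the graph distance, and $D=\dist(1,2)$.

\begin{theorem}\label{t2}
Let $3\le D<\infty$, and let $\varepsilon$ be small enough. Every point with $|t|<T-2$ has a neighbourhood $U$ such that
\[
(W-W_U)_{IK}\in C^{\,2D-4-\dist(I,K)}(U\times U)\qquad\text{when }\dist(I,K)\le1 .
\]
Hence the renormalized expectation of the part of the stress tensor quadratic in $\hat w$ is of class $C^{2D-6}$. For $D\ge4$, the one-loop term in the field equations is of class $C^{2D-7}$.
\end{theorem}

\begin{proof}
\emph{Step 1: Green operators.}
Let $G^\pm=\mathrm{diag}(G_I^\pm)$ be the retarded and advanced Green operators of $L$. They exist because each $g_I$ is globally hyperbolic, and $(G^+)^T=G^-$. On bounded time intervals they map $H^s$ to $H^{s+1}$ for every real $s$. This follows from the energy estimates, duality and interpolation.

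Thus $A=QG^\pm$ raises the Sobolev order of distributions supported in $\Omega$ by one. For small $\varepsilon$ its $L^2$ norm is at most $1/2$. The identities
\[
(1-A)^{-1}=\sum_{m<l}A^m+A^l(1-A)^{-1}=\sum_{m<l}A^m+(1-A)^{-1}A^l
\]
show that $1-A$ is invertible on $H^s$ for every $s$. Therefore
\begin{equation}\label{born}
E^\pm=\sum_{m\ge0}G^\pm(QG^\pm)^m
\end{equation}
are the unique inverses of $\cL$ with vanishing data in the far past and far future, respectively. They satisfy $(E^+)^T=E^-$, and \emph{the sum of the terms with $m\ge l$ gains $l+1$ derivatives}.

For large $R$, all characteristic speeds are less than $2$ in $|\mathbf x|\ge R$. The compact set $\mathcal K_R=\{|t|\le T,\ |\mathbf x|\le R+2(T-t)\}$ then contains the past in $\Omega$ of each of its points, for every $g_I$. So $E^-$ maps test functions to smooth functions with compact support in $\Omega$.

Put $P=\Box-\cL$. The field is $\hat w=(1+E^+P)\hat w_{\rm in}$, and it is well defined on test functions by the last remark. The resolvent identities $E^\pm=G_\Box^\pm+E^\pm PG_\Box^\pm=G_\Box^\pm+G_\Box^\pm PE^\pm$ give its commutator:
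\begin{equation}\label{ccr}
W-W^T=i(1+E^+P)(G_\Box^+-G_\Box^-)(1+PE^-)=i(E^+-E^-).
\end{equation}

\emph{Step 2: frequencies stay positive.}
Let $|\omega\rangle$ be the state vector, $|\Psi\rangle$ any vector, and $w=\langle\Psi|\hat w|\omega\rangle$. At early times $\WF(w)\subset\Gamma$, by the Hilbert space form of the Hadamard condition \cite{SVW}. The distribution $w^{(0)}=w-G^+Qw$ solves $Lw^{(0)}=0$ and agrees with $w$ at early times. Iterating,
\[
w=\sum_{m<l}(G^+Q)^mw^{(0)}+(G^+Q)^lw .
\]
All characteristic covectors of $L_I$ lie in $\Gamma\cup(-\Gamma)$. A bicharacteristic that meets $-\Gamma$ stays there and reaches early times. By elliptic regularity and propagation of singularities \cite{DH}, $\WF(w^{(0)})\subset\Gamma$, and $G^+Q$ preserves this property.

Near $\mathcal K_R$ we have $w\in H^s$ for some $s$, so the last term is in $H^{s+l}$ inside $\mathcal K_R$. Since $l$ and $R$ are arbitrary, $\WF(w)\subset\Gamma$.

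This holds for every $\Psi$, and a weakly smooth Hilbert-space-valued distribution is smooth. So the vector-valued distribution $\hat w|\omega\rangle$ has wave front set in $\Gamma$. The Cauchy--Schwarz inequality gives $\WF(W)\subset(-\Gamma)\times\Gamma$.

\emph{Step 3: short chains do not see the loop.}
By Theorem \ref{t1}(c), near the given point all the cones lie inside those of a flat Lorentzian metric $\hat g$. Each $g_I$ is strongly causal. Hence all sufficiently small $\hat g$-diamonds about the point are causally convex for every $g_I$.

Take two such diamonds with $\bar U\subset U'$, and a cut-off $0\le\chi\le1$ supported in $U'$ and equal to $1$ on $U$. Define $E_U^\pm$ by \eqref{born} with $\chi Q$ in place of $Q$. A chain of causal arcs from $U$ to $U$ with vertices in $U'$ stays in $U'$. It is therefore $\hat g$-causal, and stays in $U$. So on $U\times U$ the $E_U^\pm$ are the Green functions of $U$ by itself. Steps 1 and 2, applied to $\chi Q$, also show that a Hadamard $W_U$ exists.

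The $(I,K)$ entry of the $m$-th term in \eqref{born} is a sum over sequences $I=I_0,\dots,I_m=K$ whose consecutive members are equal or adjacent. Suppose a sequence omits the field 2. Then each of its Green operators propagates inside the cones of $g_1$. For end points in $U$, only vertices in $U$ contribute, and there $\chi=1$. The same holds, with $g_2$, if it omits the field 1.

A sequence containing both 1 and 2 has $m\ge l:=2D-\dist(I,K)$, since it can be closed up into a walk from 1 to 2 and back. So the terms with $m<l$ cancel in $(E^\pm-E_U^\pm)_{IK}$ on $U\times U$. What remains gains $l+1$ derivatives.

The map $x\mapsto\p^\alpha\delta_x$ is H\"older continuous of exponent $\vartheta\in[0,1)$ with values in $H^{-s}(\R^4)$, whenever $s>2+|\alpha|+\vartheta$. Pairing the remainder with two such distributions shows that its kernel is in $C^{l-4,1/2}$.

\emph{Step 4: the commutator determines the singularities.}
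We adapt the argument of \cite{Ra}. Let $\Delta=W-W_U$. By \eqref{ccr} and Step 3, $(\Delta-\Delta^T)_{IK}\in C^{l-4,1/2}$. By Step 2,
\[
\WF(\Delta)\subset(-\Gamma)\times\Gamma,\qquad \WF(\Delta^T)\subset\Gamma\times(-\Gamma).
\]
These closed cones meet only at zero. Choose a properly supported pseudodifferential operator $\Pi$ of order zero on $U\times U$, with symbol $1$ near the first cone and $0$ near the second. Then $\Delta=\Pi(\Delta-\Delta^T)$ up to a smooth kernel. Such operators preserve local H\"older spaces, which proves the first assertion.

The quadratic part of the stress tensor is a sum of terms $\p\hat w_I\,\p\hat w_I$ and $Q_{IK}\hat w_I\hat w_K$ with smooth coefficients. The former cost two derivatives of $\Delta_{II}\in C^{2D-4}$, and the latter cost none. The quadratic part of \eqref{eom} involves the same entries of $\Delta$ and one more derivative.
\end{proof}

\section{Toy model}

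It remains to check that a long chain still transmits a signal. Fix $D\ge1$. Write $\varphi_0=\phi_1$ and $\varphi_D=\phi_2$, and add regular fields $\varphi_1,\dots,\varphi_{D-1}$ and $\sigma_1,\dots,\sigma_D$. Take the non-negative quartic potential
\begin{equation}\label{toy}
V=\frac\lambda2\sum_{a=1}^D\sigma_a^2\,(\varphi_a-\varphi_{a-1})^2 .
\end{equation}
The graph distance between $\phi_1$ and $\phi_2$ is $D$. The only shortest path is $\varphi_0,\varphi_1,\dots,\varphi_D$.

\begin{theorem}\label{t3}
One can choose the free waves $\sigma_a$ in $\Phi^0$, test functions $j$ and $\varrho$, and $\varepsilon_1>0$ with the following properties.
\begin{enumerate}
\item[(a)] The support of $\varrho$ lies inside the past light cone of every point of the support of $j$.
\item[(b)] If $0<\lambda<\varepsilon_1$, $0<|\alpha|<\varepsilon_1$ and $|\dd-\dd^0|_5<\varepsilon_1$, then switching on the source $J_1=\alpha j$, with the data $\dd$ fixed, changes the value of $\int\varrho\,\phi_2$.
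\end{enumerate}
\end{theorem}

\begin{proof}
Let $G_{(a)}$ be the retarded Green operator of $\varphi_a$ on $\Phi^0$. It does not depend on the $\sigma$ fields.

\emph{The end points.}
Take $p$ and $q$ from Section \ref{example}. Move $q$ backwards along $\p_t$ until it reaches a point $q'$ on the boundary of the $g_1$-future of $p$. Then $p$ is still in the chronological $g_2$-future of $q'$. Move $p$ backwards along $\p_t$ until it reaches a point $p'$ on the boundary of that future. The point $p'$ is strictly earlier than $p$, at the same place. The time functions $t_1,t_2$ keep both new points in the interior of $\Omega$.

By global hyperbolicity, a $g_1$-null geodesic runs from $p$ to $q'$, and a $g_2$-null geodesic runs from $q'$ to $p'$. Hadamard's parametrix shows that a Green function with pole $q'$ is singular on its light cone near $q'$. Propagation of singularities \cite{DH} carries this along the two geodesics. So there are $j$ and $\varrho$, supported as close to $p$ and $p'$ as we wish, with
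\[
(G_{(0)}j)(q')\ne0,\qquad (G_{(D)}^T\varrho)(q')\ne0 .
\]
This gives (a).

\emph{The relay.}
Consider the multilinear form
\[
\Lambda(m_1,\dots,m_D)=\int_\Omega\varrho\;G_{(D)}m_DG_{(D-1)}\cdots G_{(1)}m_1G_{(0)}j .
\]
Choose $m_1,\dots,m_D$ in turn to be non-negative bumps, positive at $q'$, with small supports. For $0<a<D$ the kernel of $G_{(a)}$ is $-\delta(t-|\mathbf x|)/4\pi|\mathbf x|$, which has a fixed sign. So each successive function $G_{(a)}m_a\cdots G_{(0)}j$ is non-zero at $q'$, and finally $\Lambda\ne0$.

We now replace the bumps, one at a time, by squares of free waves, using Calder\'on's product argument. As a function of one $m_a$, we have $\Lambda=\int m_a\Xi$, where $\Xi\ne0$ is bounded and has compact support in $\Omega$.

Suppose $\int\sigma^2\Xi=0$ for all free waves $\sigma$ with $C_c^\infty$ data. Polarization and finite propagation speed give $\int e^{i(\xi+\xi')\cdot x}\,\Xi=0$ for all null $\xi,\xi'$. These sums fill an open set, and the Fourier transform of $\Xi$ is entire. So $\Xi=0$, a contradiction. Hence there are free waves with $\Lambda_0:=\Lambda(\sigma_1^2,\dots,\sigma_D^2)\ne0$, and we put them into $\Phi^0$.

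\emph{The nonlinear response.}
Let $w$ be the difference of the solutions with and without the source. It has zero data. By \eqref{diff} it satisfies the exact equation $\bar Lw=\bar Qw+J$, where the bars denote coefficients averaged between the two solutions.

Since $\bar Q=O(\lambda)$, the series \eqref{born} for $w$ converges in $L^2$. The first term that reaches $\varphi_D$ has $m=D$, and $\bar Q_{a,a-1}=-\lambda\overline{\sigma_a^2}$. So the change of $\int\varrho\,\phi_2$ equals
\[
\alpha(-\lambda)^D\big(\bar\Lambda+O(\lambda)\big),
\]
where $\bar\Lambda$ is $\Lambda$ with the averaged coefficients.

As $\varepsilon_1\to0$, both solutions tend to $\Phi^0$ in $C^2$. The operators $\bar G_{(a)}$ are uniformly bounded on $L^2(\Omega)$. The identity $\bar G-G=\bar G(L-\bar L)G$, applied to smooth functions, shows that they converge strongly to $G_{(a)}$. Hence $\bar\Lambda\to\Lambda_0\ne0$, which proves (b).
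\end{proof}

\section{Conclusions}

A fixed outer cone, as in the flat model of \cite{Iv}, lets a superluminal theory keep both Lorentzian symmetry and causality. We have shown that chronology protection is no substitute for that cone. The model \eqref{toy} with $D\ge4$ has weak, everywhere hyperbolic solutions that signal into the past. They arise from an open set of ordinary Cauchy data, and their one-loop stress tensor is finite.

Losing causality does not, however, mean losing predictability. For weak coupling the data determine exactly one solution of bounded size, and it is smooth and depends continuously on them.

The proofs need two superluminal fields coupled without derivatives. They do not cover a single superluminal field, derivative couplings between the two media (including gravity), or higher loops.

\end{document}
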